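\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\covr}{\overrightarrow{\mathrm{cov}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Floc}{F^*_{\mathrm{loc}}}
\newcommand{\Fglob}{F^*_{\mathrm{glob}}}

\title{A Simple $(5/3+\varepsilon)$-Approximation for the\\
Directed Tree Augmentation Problem with Bounded Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted Directed Tree Augmentation Problem (WDTAP) asks for a cheapest
set of directed links that enters every fundamental dicut of an oriented tree.
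Neuwohner, Silina and Zlatin gave a $(1.75+\varepsilon)$-approximation for
instances with bounded cost ratio. We give a short proof of their theorem,
with the better ratio $5/3+\varepsilon$. Our algorithm uses a $2$-approximate
solution to cut the tree into pieces that can be solved by enumeration, and
returns the cheaper of two solutions. The analysis compares both directly with
an optimum link set. It needs no strengthened LP, separation oracle or dynamic
program, and its only outside ingredient is the total unimodularity of network
matrices.
\end{abstract}

\section{Introduction}

In a network augmentation problem, one buys extra edges, called \emph{links},
to protect an existing network against failures. A basic example is the
weighted Tree Augmentation Problem (WTAP), in which a tree must be made
$2$-edge-connected at minimum cost. Frederickson and J\'aJ\'a~\cite{FJ} gave a
$2$-approximation. Adjiashvili~\cite{Adj} beat this factor for instances whose
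\emph{cost ratio}, the largest link cost divided by the smallest, is bounded by
a constant. Better guarantees for such instances followed
in~\cite{FGKS,GKZ,Nut}.

\paragraph{The Directed Tree Augmentation Problem}
Neuwohner, Silina and Zlatin~\cite{NSZ} introduced a directed counterpart,
WDTAP. Here the tree is oriented, and a link $(u,v)$ covers those tree arcs that
the tree path from $u$ to $v$ traverses backwards. Equivalently, the link enters
the fundamental dicuts of these arcs. The task is to cover all arcs at minimum
cost. They showed that WDTAP is APX-hard and has an easy $2$-approximation.
Their main result \cite[Theorem~1.1]{NSZ} is a polynomial-time
$(1.75+\varepsilon)$-approximation for every fixed $\varepsilon>0$ and every
fixed bound on the cost ratio. We give a much shorter proof, which also yields a
better constant.

\begin{theorem}\label{thm:main}
For all constants $\Delta\ge 1$ and $\varepsilon>0$, WDTAP on instances with
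cost ratio at most $\Delta$ has a deterministic polynomial-time
$(5/3+\varepsilon)$-approximation algorithm.
\end{theorem}

\paragraph{Further related work}
For WTAP with arbitrary costs, Traub and Zenklusen~\cite{TZ1,TZ2} broke the
factor $2$ and reached $1.5+\varepsilon$. Cohen-Addad, Drygala, Klein and
Svensson~\cite{CDKS} recently improved this to $1.49$. Bounded costs also allow
a ratio below $2$ for the weighted $2$-Edge-Connected Spanning Subgraph
Problem~\cite{HK}. For WDTAP, we know of no earlier proof of a ratio below $2$
other than the one in~\cite{NSZ}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:previous} recalls the
earlier approach and says what we borrow from it, and
Section~\ref{sec:contribution} outlines ours. The proof of
Theorem~\ref{thm:main} is in Sections~\ref{sec:tu}--\ref{sec:best}, which depend
only on Section~\ref{sec:prelim}.

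\section{Preliminaries}\label{sec:prelim}

The input is an oriented tree $T=(V,A)$, a link set $L\subseteq V\times V$, and
positive link costs $c$. Paths, subtrees, components and degrees refer to the
underlying undirected tree unless we say ``directed''. We use repeatedly that
two subtrees with a common vertex intersect in a subtree.

For a link $\ell=(u,v)$, let $P_\ell$ be the path in $T$ from $u$ to $v$, and let
$\covr(\ell)$ be the set of arcs that $P_\ell$ traverses against their
orientation. A link set $F$ \emph{covers} an arc set $B$ if
$B\subseteq\bigcup_{\ell\in F}\covr(\ell)$, and it covers a subtree $C$ if it
covers its arc set $A(C)$. We call $F$ \emph{feasible} if it covers $T$, and we
write $\OPT$ for the minimum of $c(F)=\sum_{\ell\in F}c(\ell)$ over all feasible
sets. We assume that $L$ is feasible, which is easy to test. After scaling, all
costs lie in $[1,\Delta]$, so
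\begin{equation}\label{eq:size}
|F|\le c(F)\le \Delta\cdot|F|\qquad\text{for all }F\subseteq L.
\end{equation}

Fix a root $r\in V$. An arc is an \emph{up-arc} if it points towards $r$, and a
\emph{down-arc} otherwise. The \emph{apex} of a link $\ell=(u,v)$ is the vertex
$z$ of $P_\ell$ nearest to $r$. Thus $\covr(\ell)$ consists of the up-arcs
between $v$ and $z$ and the down-arcs between $z$ and $u$.

We use one classical result.

\begin{fact}[{see \cite[Chapter~19]{Sch}}]\label{fact:network}
Let $D$ be an oriented tree, and let $\mathcal P$ be a family of directed paths
in $D$ that together contain every arc. The arc--path incidence matrix is a
network matrix, and hence totally unimodular. Consequently, given nonnegative
costs on $\mathcal P$, a cheapest subfamily containing every arc of $D$ can be
found in polynomial time.
\end{fact}

\section{Comparison with previous work}\label{sec:previous}

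\subsection{Decomposing along an LP solution \dots}

The algorithms for WTAP in \cite{Adj,FGKS,GKZ,Nut} use a fractional solution to
decompose the tree. An edge crossed by much LP value can be covered cheaply and
contracted, while an edge crossed by little is a cheap place to cut. In WDTAP an
arc may be crossed by much LP value in the wrong direction, and then neither
operation is cheap.

Neuwohner, Silina and Zlatin overcome this with a partial decomposition
\cite[Sections~5--10]{NSZ}. They prove total unimodularity for a class of
instances called willows, and give a dynamic program for instances of bounded
visible width. They then modify the LP solution in two phases of link splitting,
each with its own charging argument. The second phase treats the \emph{cores},
subtrees that contain the arcs crossed heavily in the wrong direction. Finally,
they balance three solutions inside a partial separation oracle for the ellipsoid
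method.

\subsection{\dots\ and what we keep from it}

Balancing a solution that solves small subtrees exactly against one that handles
the links between subtrees well is Adjiashvili's idea~\cite{Adj}, refined
in~\cite{FGKS,Nut}. Two ideas come from~\cite{NSZ}. Our Lemma~\ref{lem:root}
corresponds to the most basic willows, whose tractability is noted in
\cite[Section~4.1]{NSZ}; we prove it by gluing together the two arborescences of
their $2$-approximation. Also, their third solution covers the cores separately
and contracts them, paying three times for some links. Our second solution does
the same with a different subtree.

Our decomposition is a weighted form of the partition of a tree into clusters
with at most two boundary vertices, a standard tool in data
structures~\cite{Fre,AHLT}.

\section{Our contribution}\label{sec:contribution}

We choose where to cut the tree without regard to how many links cross the cuts.
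Starting from a $2$-approximate solution, we cut $T$ at a small vertex set $W$
so that the interior of each \emph{piece} contains endpoints of only constantly
many of its links. The subtree $K$ spanned by $W$ meets each piece in at most one
path, its \emph{spine}, and there are only $|W|-1$ spines. A link is
\emph{global} if its path meets $W$, and \emph{local} otherwise.

An optimum solution may send any number of global links along a spine, in either
direction. But each of them passes through one of the two ends of the spine and
runs in one of two directions. Hence \emph{four of them cover as much of the
spine as all of them together}. We can afford four extra links per spine, and
once these are paid for, the spines need only local links. This observation
replaces the treatment of heavily crossed arcs in~\cite{NSZ}.

Apart from the extra links, our two solutions pay for each optimum link at most
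the following number of times.
\begin{center}
\begin{tabular}{l|cc}
 & local & global\\ \hline
$S_1$: cover each piece optimally & $1$ & $2$\\
$S_2$: cover each spine optimally, then contract $K$ and cover the rest & $3$ & $1$
\end{tabular}
\end{center}
Weighting the rows by $2/3$ and $1/3$ gives $5/3$ in both columns. Unlike the
analysis in~\cite{NSZ}, ours bounds the cost only against $\OPT$, and not against
a fractional solution.

\section{Total unimodularity for links through the root}\label{sec:tu}

We first show that the usual $2$-approximation need not pay twice for links
whose path contains the root, or meets a contracted subtree around the root.

\begin{lemma}\label{lem:root}
Given a subtree $K$ of $T$ containing $r$, we can compute in polynomial time a
set $S\subseteq L$ that covers $A\setminus A(K)$ and satisfies, for every
feasible $F\subseteq L$,
\[
c(S)\le c(F)+c(\{\ell\in F: V(P_\ell)\cap V(K)=\emptyset\}).
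\]
\end{lemma}

\begin{proof}
Contract $K$ into the root, keeping parallel links and loops. Every link covers
the same arcs outside $K$ as before, and its apex is now $r$ exactly if its path
met $K$. We may therefore assume that $K$ is the single vertex $r$.

Obtain $D_{up}$ from $T$ by contracting all down-arcs, and $D_{down}$ from a
second copy of $T$ by contracting all up-arcs. Identifying their roots gives an
oriented tree $D$ with arc set $A$. Let $\ell=(u,v)$ be a link with apex $z$. The
up-arcs in $\covr(\ell)$ form a directed path in $D_{up}$ from the image of $v$
to the image of $z$. The down-arcs in $\covr(\ell)$ form a directed path in
$D_{down}$ from the image of $z$ to the image of $u$. (Either path may have no
arcs.) If $z=r$, the two paths join into a single directed path in $D$.

So each link $\ell$ gives one directed path in $D$ if its apex is $r$, and two
otherwise, and the arcs of these paths are exactly $\covr(\ell)$. Give each of
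these paths cost $c(\ell)$. By Fact~\ref{fact:network}, we can find a cheapest
family of such paths containing all of $A$. The set $S$ of the corresponding
links covers $A$ and costs no more than this family. The paths given by a
feasible set $F$ also contain all of $A$, and their total cost is the claimed
bound.
\end{proof}

Taking $K=\{r\}$ and using \eqref{eq:size}, we obtain a feasible set $F_0$ with
\begin{equation}\label{eq:F0}
|F_0|\le c(F_0)\le 2\cdot\OPT.
\end{equation}

\section{Pieces and spines: four links suffice}\label{sec:pieces}

Fix the set $F_0$ from \eqref{eq:F0} and the constant
$k:=\lceil 32\Delta/\varepsilon\rceil$.

\subsection{Cutting the tree}

\begin{definition}
Let $r\in W\subseteq V$. The \emph{pieces} of $T$ with respect to $W$ are the
following subtrees. For each component of $T-W$, the arcs with an endpoint in
that component form a piece. Each arc with both endpoints in $W$ is a piece by
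itself. The \emph{interior} of a piece $C$ is $I_C:=V(C)\setminus W$.
\end{definition}

The arc sets of the pieces partition $A$, and the nonempty interiors are the
vertex sets of the components of $T-W$. A piece $C$ contains every arc incident
to $I_C$. Since $T$ has no cycles, every vertex of $V(C)\cap W$ has degree one
in $C$.

\begin{lemma}\label{lem:cut}
We can compute in polynomial time a subtree $K$ of $T$ and a set $W$ with
$r\in W\subseteq V(K)$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every vertex of $V(K)\setminus W$ has degree two in $K$;
\item for every piece $C$, at most $k$ links of $F_0$ have an endpoint in $I_C$;
\item $|W|-1\le 4|F_0|/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the weight of a vertex be the number of links of $F_0$ incident to it. The
total weight is at most $2|F_0|$. We visit all vertices, children before parents,
and mark some of them. On visiting $v$, let $R_v$ consist of $v$ and those
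descendants that can be reached from $v$ by a path with no marked vertex. Mark
$v$ if $R_v$ has weight greater than $k$.

Let $M$ be the final set of marked vertices. The sets $R_v$ with $v\in M$ are
pairwise disjoint, so $|M|\le 2|F_0|/k$. A component of $T-M$ with top vertex $v$
has vertex set $R_v$. As $v$ is unmarked, the component has weight at most $k$.

Let $K$ be the smallest subtree containing $M\cup\{r\}$. Let $W$ consist of
$M\cup\{r\}$ and all vertices with at least two children in $K$. A vertex of
$V(K)\setminus W$ has a parent and exactly one child in $K$, which gives~(i).
Since $W\supseteq M$, we have~(ii). Every leaf of $K$ other than $r$ is marked,
so at most $|M|$ vertices have two or more children in $K$. Hence
$|W|-1\le 2|M|$, which gives~(iii).
\end{proof}

Fix $K$ and $W$ as in Lemma~\ref{lem:cut}. Suppose that a piece $C$ shares an arc
with $K$. In the subtree $C\cap K$, the vertices in $W$ have degree one, and the
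other vertices have degree two by~(i). Thus $C\cap K$ is a path whose ends lie in
$W$ and whose inner vertices do not. We call it the \emph{spine} of $C$; see
Figure~\ref{fig:pieces}. The arc sets of the spines partition $A(K)$. Replacing
each spine by a single edge turns $K$ into a tree on $W$, so there are exactly
$|W|-1$ spines.

\begin{definition}
A link $\ell$ is \emph{global} if $P_\ell$ contains a vertex of $W$, and
\emph{local} otherwise. The path of a local link lies in the interior of exactly
one piece $C$, and we say that the link is \emph{local to $C$}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vtx/.style={circle,fill,inner sep=0pt,minimum size=1.8mm},
  wtx/.style={rectangle,draw,thick,fill=white,inner sep=0pt,minimum size=3mm}]
\fill[black!10,rounded corners] (0.7,-2.05) rectangle (3.5,0.35);
\node at (1.05,-0.7) {$I_C$};
\node[wtx,label=left:$r$] (r) at (0,0) {};
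\node[vtx] (a) at (1.5,0) {};
\node[vtx] (b) at (3,0) {};
\node[wtx,label=below:$w$] (w) at (4.5,0) {};
\node[vtx] (d) at (6,0.6) {};
\node[wtx] (w2) at (7.5,0.6) {};
\node[wtx] (w3) at (6,-0.7) {};
\node[vtx] (a1) at (1.5,-0.9) {};
\node[vtx] (a2) at (1.0,-1.7) {};
\node[vtx] (a3) at (2.0,-1.7) {};
\node[vtx] (b1) at (3,-0.9) {};
\node[vtx] (d1) at (6,1.5) {};
\node[vtx] (e) at (7.4,-0.7) {};
\node[vtx] (e1) at (8.5,-0.3) {};
\node[vtx] (e2) at (8.5,-1.1) {};
\node[vtx] (f) at (8.5,1.0) {};
\draw[line width=2pt] (r)--(a)--(b)--(w)--(d)--(w2) (w)--(w3);
\draw (a)--(a1)--(a2) (a1)--(a3) (b)--(b1) (d)--(d1)
      (w3)--(e)--(e1) (e)--(e2) (w2)--(f);
\draw[->,thick,dashed] (a3) to[bend right=25] (b1);
\draw[->,thick,dashed] (d1) to[bend right=20] (a);
\end{tikzpicture}
\caption{The subtree $K$ is bold and the vertices of $W$ are squares. Arc
orientations are omitted. The piece $C$ with the shaded interior has the
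$r$-$w$-path as its spine. The lower dashed link is local to $C$, and the upper
one is global.}
\label{fig:pieces}
\end{figure}

\subsection{Covering a piece}

\begin{lemma}\label{lem:four}
Let $Q$ be a spine and let $F\subseteq L$. There is a set of at most four links
of $F$ that covers every arc of $Q$ covered by a global link of $F$.
\end{lemma}

\begin{proof}
Let $\ell\in F$ be a global link whose path shares an arc with $Q$. The subtree
$P_\ell\cap K$ contains this arc and a vertex of $W$. The inner vertices of $Q$
are not in $W$ and have degree two in $K$, so $P_\ell$ must contain an end of
$Q$. Hence $P_\ell\cap Q$ is a subpath of $Q$ containing an end of $Q$.

Sort these links into four classes, according to the end of $Q$ that $P_\ell$
contains (choose either if it contains both) and the direction in which $P_\ell$
runs along $Q$. Within a class, the subpaths $P_\ell\cap Q$ are nested and are
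traversed in the same direction. A link with the longest subpath therefore covers
every arc of $Q$ that any link of its class covers. Take one such link from each
nonempty class.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $F$ be feasible and let $C$ be a piece. There is a set $G_C\subseteq F$ of at
most four links, empty if $C$ has no spine, such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $G_C$ and the links of $F$ local to $C$ together cover the spine of $C$, if
there is one;
\item $G_C$ and the links of $F$ with an endpoint in $I_C$ together cover $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ has a spine, take $G_C$ from Lemma~\ref{lem:four}. A spine arc not covered
by $G_C$ is covered by a local link of $F$. The endpoints of that arc then lie
outside $W$, hence in $I_C$, so the link is local to $C$. This proves~(a).

For~(b), it remains to consider an arc $a\in A(C)\setminus A(K)$. One of the two
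components of $T-a$ is disjoint from $K$, and hence from $W$. This component
contains an endpoint of $a$, so all its vertices lie in $I_C$. Every link that
covers $a$ has an endpoint in this component.
\end{proof}

\begin{corollary}\label{cor:enumerate}
For every piece $C$ and every $B\subseteq A(C)$, we can find a cheapest link set
covering $B$ in polynomial time.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:piece}(b) for $F=F_0$ and Lemma~\ref{lem:cut}(ii), some set of
at most $k+4$ links covers $B$. By \eqref{eq:size}, a cheapest cover of $B$ has
at most $\Delta(k+4)$ links. This is a constant, so we can try all subsets of $L$
of at most this size.
\end{proof}

\section{Best of two solutions}\label{sec:best}

The algorithm computes $F_0$, $K$ and $W$ as above, and returns the cheaper of
the following two link sets.
\begin{itemize}
\item $S_1$ is the union, over all pieces, of a cheapest cover of the piece.
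\item $S_2$ is the union, over all spines, of a cheapest cover of the spine,
together with the cover of $A\setminus A(K)$ given by Lemma~\ref{lem:root}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sets are feasible, since the pieces partition $A$ and the spines partition
$A(K)$. The algorithm runs in polynomial time by Lemmas~\ref{lem:root}
and~\ref{lem:cut} and Corollary~\ref{cor:enumerate}.

Let $F^*$ be an optimum solution, and partition it into its local links $\Floc$
and its global links $\Fglob$. Let the sets $G_C$ be given by
Lemma~\ref{lem:piece} for $F=F^*$. There are $|W|-1$ spines, so
Lemma~\ref{lem:cut}(iii), \eqref{eq:F0} and the choice of $k$ yield
\begin{equation}\label{eq:extra}
\sum_C c(G_C)\le 4\Delta\cdot(|W|-1)\le\frac{16\Delta}{k}\cdot|F_0|
\le\frac{32\Delta}{k}\cdot\OPT\le\varepsilon\cdot\OPT.
\end{equation}

To bound $c(S_1)$, compare the cheapest cover of each piece with the cover in
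Lemma~\ref{lem:piece}(b). The interiors are pairwise disjoint. A local link has
both endpoints in the same interior, and a global link has endpoints in at most
two interiors. Summing over all pieces and using \eqref{eq:extra}, we get
\[
c(S_1)\le c(\Floc)+2\cdot c(\Fglob)+\varepsilon\cdot\OPT.
\]

To bound $c(S_2)$, compare the cheapest cover of each spine with the cover in
Lemma~\ref{lem:piece}(a). Each local link is local to only one piece, so the
spines cost at most $c(\Floc)+\varepsilon\cdot\OPT$ in total. Since
$W\subseteq V(K)$, every link whose path avoids $K$ is local. By
Lemma~\ref{lem:root}, the cover of $A\setminus A(K)$ thus costs at most
$c(F^*)+c(\Floc)$. Altogether,
\[
c(S_2)\le 3\cdot c(\Floc)+c(\Fglob)+\varepsilon\cdot\OPT.
\]

We conclude that
\begin{align*}
\min\{c(S_1),c(S_2)\}
&\le\tfrac23\cdot c(S_1)+\tfrac13\cdot c(S_2)\\
&\le\tfrac53\cdot\bigl(c(\Floc)+c(\Fglob)\bigr)+\varepsilon\cdot\OPT
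=\bigl(\tfrac53+\varepsilon\bigr)\cdot\OPT.\qedhere
\end{align*}
\end{proof}

\end{document}
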